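\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}

\title{The largest family of homogeneous third-order\\ Hamiltonian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferapontov, Pavlov and Vitolo parametrised $n$-component homogeneous third-order Hamiltonian operators by an algebraic variety $X_n$, and classified them for $n\le4$. We find the exact dimension of $X_n$ for all $n\ge200$; it grows as $5n^3/48$. There is a unique irreducible component of this dimension, and we give an explicit normal form of its generic member. For $n\le7$ we prove that $X_n$ is irreducible and compute its dimension. For $n=5,6,7$ the generic operator is obtained by solving one linear system.
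\\[1mm]
MSC 2020: 37K06, 37K25, 14N05, 15A75.
\\[1mm]
Keywords: Hamiltonian Operator, Monge Metric, Quadratic Complex, Normal Form.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns Hamiltonian operators
\begin{equation}\label{J}
J=D\left(g^{ij}D+c^{ij}_pu^p_x\right)D,\qquad D=\frac{d}{dx},\qquad \det g^{ij}\ne0,
\end{equation}
with coefficients depending on ${\bf u}=(u^1,\dots,u^n)$. By results of Potemin \cite{P} and Doyle \cite{Doyle}, every non-degenerate homogeneous third-order Hamiltonian operator in the sense of Dubrovin and Novikov \cite{DN} has this form in suitable coordinates. The operator is determined by the metric $g=g_{ij}du^idu^j$, which is the Monge metric of a quadratic line complex in $\mathbb P^n$. The natural equivalence of such operators is projective \cite{FPV1}. We work over $\C$.

Our starting point is the parametrisation found by Ferapontov, Pavlov and Vitolo \cite[Section 4]{FPV2}, who built on work of Balandin and Potemin \cite{BP}. Let $\mathbb P^n=\mathbb P(V)$. A 2-form $\beta\in\Lambda^2V^*$ defines the 1-form $\beta({\bf u},d{\bf u})$ on an affine chart, so that an element of $S^2(\Lambda^2V^*)$ defines a metric. \emph{A metric $g$ with $\det g\not\equiv0$ corresponds to a Hamiltonian operator (\ref{J}) if and only if it is defined by a tensor
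\begin{equation}\label{Q}
Q=\sum_{i=1}^n(\omega^i)^2,\qquad \omega^i\in\Lambda^2V^*,\qquad \sum_{i=1}^n\omega^i\wedge\omega^i=0,
\end{equation}
and this $Q$ is unique.} We write $X_n$ for the variety of tensors (\ref{Q}) with $\det g\not\equiv0$.

For $n\le2$ all operators are equivalent to constant ones. There are 6 canonical forms for $n=3$ \cite{FPV1}, and 32 families for $n=4$ \cite{FPV2}. The paper \cite{FPV2} also relates the case $n=5$ to a hypersurface in a Grassmannian, and leaves the geometry of the parametrising variety for general $n$ as an open problem. Ferapontov and Manivel \cite{FM} proved the irreducibility of a related variety, formed by four 2-forms in six variables, which governs the Hamiltonian conservation laws of \cite{FPV3}. Recent applications of operators (\ref{J}) can be found in \cite{LOV,LLOV}. As far as we know, the number of parameters in an $n$-component operator has not been determined, even asymptotically.

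Throughout, $n=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. Our results are the following.

\medskip
\noindent{\bf Multi-component case (Theorem \ref{main}).} {\it For $n\ge200$ the dimension of $X_n$ equals
\begin{equation}\label{d}
d(n)=n(n+1)+n\binom k2-\binom{k+1}3+3k\varepsilon=\frac5{48}n^3+O(n^2),
\end{equation}
and exactly one irreducible component has this dimension. Its generic member is projectively equivalent to
\begin{equation}\label{nf}
\begin{split}
g={}&2\sum_{i=1}^k du^i\Big(dv^i+\sum_{j,a}S_{ija}(u^jdv^a-v^adu^j)+\sum_{j,p}T_{ijp}(u^jdu^p-u^pdu^j)\Big)\\
&+\varepsilon\,(f\,dv^0-v^0df)^2 .
\end{split}
\end{equation}
Here the coordinates are $u^1,\dots,u^k$ and $v^{1-\varepsilon},\dots,v^k$, the function $f$ is affine-linear with $f(0)=1$, and the constants are subject only to
$$S_{ija}=S_{jia},\qquad T_{ijp}=-T_{ipj},\qquad T_{ijp}+T_{jpi}+T_{pij}=0.$$}

\noindent Since the projective group has dimension $n(n+2)$, operators depend on $\frac5{48}n^3+O(n^2)$ essential parameters.

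\medskip
\noindent{\bf At most seven components (Theorem \ref{small}).} {\it For $n\le7$ the variety $X_n$ is irreducible, of dimension
\begin{equation}\label{d0}
d_0(n)=n\binom{n+1}2-\binom n2-\binom{n+1}4 .
\end{equation}
For $n=5,6,7$ every operator is a limit of members of a single family with $50$, $76$, $105$ parameters respectively, which is constructed by linear algebra.}

\medskip
We also show that $\dim X_n>d_0(n)$ for all $n\ge9$, and that $X_n$ is reducible for all $n\ge20$. We do not determine $\dim X_n$ for $8\le n\le199$.

The idea of counting parameters along a generic flag comes from the enumeration of $p$-groups and of algebras by Sims \cite{Sims} and Neretin \cite{Ner}, where it gives the leading term. Here the count also forces many of the forms in (\ref{Q}) to share a linear factor, and restriction to the corresponding hyperplane gives the exact answer.

Section \ref{sec:ex} constructs the family (\ref{nf}). Section \ref{sec:res} contains two lemmas on spaces of 2-forms, and Section \ref{sec:est} two dimension estimates. The main theorems are proved in Section \ref{sec:class}. No computer calculations are used.

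\section{Examples}\label{sec:ex}

We first fix notation. For $\dim V=m$, let $Z(m,r)$ be the variety of linearly independent $r$-tuples $\omega=(\omega^1,\dots,\omega^r)$ in $\Lambda^2V^*$ with $\sum\omega^i\wedge\omega^i=0$. Let $X(m,r)$ be the variety of the tensors $Q=\sum(\omega^i)^2$. The fibres of $Z(m,r)\to X(m,r)$ are free $O(r)$-orbits, of dimension $\binom r2$. The variety $X_n$ is open in $X(n+1,n)$. By counting equations, each of its components has dimension at least $d_0(n)$.

The span $A$ of the $\omega^i$ carries the scalar product for which they are orthonormal. The space and the product depend only on $Q$. We regard $\omega$ as a map $\Lambda^2V\to A\cong\C^r$, so that the 2-form $\langle w,\omega\rangle$ is $w$ itself for $w\in A$. The word `isotropic' always refers to this scalar product.

\begin{definition}
A \emph{star} is a linear space of 2-forms that are all divisible by one linear form $l\ne0$, called its \emph{centre}.
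\end{definition}

A star of dimension at least 2 determines its centre up to a factor. By the classical description of linear subspaces of a Grassmannian, a linear space of decomposable 2-forms of dimension at least 4 is a star.

\medskip
\noindent{\bf Example 1: decomposable forms.} Any $n$ decomposable 2-forms satisfy (\ref{Q}). In particular, take a tree whose $n+1$ vertices are a basis of $V^*$, and assign the form $\xi\wedge\eta$ to the edge $\xi\eta$. The associated 1-forms are proportional to $d\log(\eta/\xi)$, so they are independent and $\det g\not\equiv0$. Hence a generic sum of $n$ squares of decomposable forms lies in $X_n$.

\medskip
\noindent{\bf Example 2: the family $\cF_n$.} Let $l,u^1,\dots,u^k\in V^*$ be linearly independent, and let $\gamma$ be a decomposable 2-form. Denote by $\cF_n\subset X(n+1,n)$ the set of all tensors of rank $n$ of the form
\begin{equation}\label{Fn}
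Q=2\sum_{i=1}^k(l\wedge u^i)\cdot\beta_i+\varepsilon\gamma^2,\qquad l\wedge\sum_{i=1}^k u^i\wedge\beta_i=0 .
\end{equation}
The constraint on the 2-forms $\beta_i$ is linear. If $u^1,\dots,u^y$ are independent linear forms on an $n$-dimensional space, a count of monomials shows that the solutions of $\sum_{i\le y}u^i\wedge\beta_i=0$ form a space of dimension
\begin{equation}\label{sigma}
\sigma(y)=\sum_{i=1}^y\left[\binom n2-\binom{n-i}2\right]=n\binom{y+1}2-\binom{y+2}3 .
\end{equation}

\begin{theorem}\label{family}
The family $\cF_n$ is irreducible. It contains all metrics (\ref{nf}), and its generic member is projectively equivalent to one of them. For $n\ge10$ we have $\dim\cF_n=d(n)$, and the space $A$ of a generic member contains only one star of dimension $k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{family}]
The data $(l,u^i,\gamma,\beta_i)$ form a vector bundle over an irreducible base, so $\cF_n$ is irreducible. Formula (\ref{nf}) is a special case of (\ref{Fn}) in the chart $l=1$, and it is non-degenerate at the origin. Hence the generic member of $\cF_n$ is non-degenerate.

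Given such a member, choose $o\in V$ with $l(o)=1$ at which $\det g\ne0$. Subtracting multiples of $l$, we may assume $u^i(o)=0$. Write $\beta_i=l\wedge v^i+\beta_i^0$ and $\gamma=f\wedge v^0$, where $o$ annihilates all $v^a$ and $\beta_i^0$, and $f(o)=1$. Non-degeneracy at $o$ means that $u^i,v^a$ are coordinates on the chart $l=1$. The general solution of $\sum u^i\wedge\beta^0_i=0$ is
$$\beta^0_i=\sum S_{ija}\,u^j\wedge v^a+\sum T_{ijp}\,u^j\wedge u^p,$$
with the stated symmetries. This gives (\ref{nf}).

Let $k\ge5$. If $A$ contains two stars of dimension $k$, then it contains either a star of dimension $k+1$ or a $(2k-1)$-dimensional space of forms of rank at most 4. Both conditions are closed. We check that they fail for $\beta_i=u^i\wedge v^i$, $\gamma=v^1\wedge v^0$. Here $A$ is spanned by the edges of a tree, and a form involving $t$ disjoint edges has rank at least $2t$. A generic element of an $s$-dimensional subspace of $A$ involves at least $s$ edges. Any $k+1$ edges of this tree include two disjoint ones, and any $2k-1$ include three. So the star of a generic member is unique.

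The star depends on $n+k(n-k)$ parameters. For odd $n$, the tensor $Q$ determines $\pm\gamma$ modulo the star. It therefore determines $\pm\gamma$, because a generic decomposable form does not remain decomposable when a non-zero element of the star is added. This gives $2n-1$ parameters. The $\beta_i$ range over a space of dimension $kn+\sigma(k)$. Two choices give the same $Q$ exactly when they differ by $\sum_jc_{ij}\,l\wedge u^j$ with $c_{ij}=-c_{ji}$. The total is
$$n+k(n-k)+kn+\sigma(k)-\binom k2+\varepsilon(2n-1)=d(n).\qedhere$$
\end{proof}

\noindent{\bf Remark.} By uniqueness of the star, for $n\ge10$ a projective equivalence between two generic metrics (\ref{nf}) is affine and preserves the foliation $u^i=\mathrm{const}$.

\section{Restrictions of a space of 2-forms}\label{sec:res}

Let $N\subset\Lambda^2V^*$ be any linear subspace, with $\dim V=m$. For $U\subset V$, let $N_U$ be the space of forms in $N$ whose restriction to $U$ is zero. Let $\nu_s$ be the minimum of $\dim N_U$ over all $U$ of dimension $s$, and put $\nu_s=0$ for $s>m$. Call $U$ \emph{regular} if it attains this minimum. Regular subspaces form a dense open set, over which the $N_U$ form a vector bundle. Clearly $\nu_0=\nu_1=\dim N$ and $0\le\nu_s-\nu_{s+1}\le s$.

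We will use the following fact. For a fixed 2-form $\beta$, the subspaces (or flags) of given dimension on which $\beta$ vanishes form an irreducible variety. Indeed, each lies in a maximal such subspace, and the maximal ones form the Lagrangian Grassmannian of $V/\ker\beta$.

\begin{lemma}\label{rank}
Suppose that $b=\nu_s-\nu_{s+1}<s$, and let $U'$ be regular of dimension $s+1$.
\begin{itemize}
\item[(a)] Every regular hyperplane $U\subset U'$ has a subspace of codimension $b$ that lies in the kernel of every form in $N_{U'}$.
\item[(b)] Every form in $N_{U'}$ has rank at most $2b$.
\end{itemize}
In particular, the sequence $\nu_1,\nu_2,\dots$ strictly decreases until it reaches zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rank}]
Part (a) is a standard argument on spaces of maps of bounded rank \cite{Fl}. For $e\in V$ define $M_e:N_U\to U^*$ by $\beta\mapsto\beta(e,\cdot)|_U$. Its kernel is $N_{U+\C e}$, so $\rk M_e\le b$. Equality holds when $U+\C e=U'$; fix such an $e$. Since $\rk(M_e+tM_{e'})\le\rk M_e$ for all $t$ and $e'$, we have $M_{e'}(\ker M_e)\subset\im M_e$. Thus the annihilator of $\im M_e$ in $U$ is the required subspace.

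By continuity, it suffices to prove (b) when $U'$ contains a regular hyperplane. Let $\beta\in N_{U'}$ have rank $2\rho$. Among the flags of dimensions $(s,s+1)$ on which $\beta$ vanishes there is a regular one. By irreducibility, the generic such flag $U_1\subset U_1'$ is regular. For this flag $U_1\cap\ker\beta$ has codimension $\min(\rho,s)$ in $U_1$. By (a), $\min(\rho,s)\le b<s$, so $\rho\le b$.

The last assertion is the case $b=0$.
\end{proof}

The next lemma says that slow decrease of $\nu_s$ is caused by a common factor. Results of this type for spaces of polynomials can be found in \cite{FS}.

\begin{lemma}\label{star}
Let $\dim N\le k$, and let $h\ge(k+7)/2$ be an integer. If $N$ contains no star of dimension $h$, then
$$\nu_s\le\max(k+3-2s,\ h-s,\ 0)\qquad\text{for all } s\ge0 .$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{star}]
We may assume $N\ne0$, so that $\nu_2\le k-1$. Let $t\ge2$ be the least integer with $\nu_t-\nu_{t+1}\le1$. Then $\nu_s\le k+3-2s$ for $s\le t$. In view of the strict decrease, it remains to prove $t+\nu_t\le h$. If $\nu_t\le4$, this follows from $t+\nu_t\le(k+3+\nu_t)/2$.

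Let $\nu_t\ge5$, so that $\nu_{t+1}=\nu_t-1\ge4$. By Lemma \ref{rank}(b), $N_{U'}$ is a star for every regular $U'$ of dimension $t+1$. For generic $U'$, Lemma \ref{rank}(a) shows that the common kernel of $N_{U'}$ meets a generic hyperplane of $U'$ in codimension at most one. Since $t\ge2$, it also meets $U'$ in codimension at most one. Hence $\nu_{t+2}\ge\nu_{t+1}-1\ge3$.

So if two regular $(t+1)$-dimensional subspaces span a space of dimension $t+2$, their stars share a 3-dimensional subspace and have the same centre. Two generic $(t+1)$-dimensional subspaces are joined by a chain of such steps: exchange the vectors of generic bases one at a time. Therefore the centre $l$ is the same for all generic $U'$.

Put $W=N\cap(l\wedge V^*)$. Then $W_{U'}=N_{U'}\ne0$ for generic $U'$. Strict decrease, applied to $W$, gives $\dim W\ge t+\nu_{t+1}=t+\nu_t-1$. Since $\dim W\le h-1$, we obtain $t+\nu_t\le h$.
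\end{proof}

\section{Families of complexes corresponding to Hamiltonian operators}\label{sec:est}

We now bound the dimension of a family in two ways. The first bound uses a generic flag, and the second a hyperplane. We write $a_s$ for the numbers $\nu_s$ of the space $A$ itself, and put $b_s=a_s-a_{s+1}$.

\begin{theorem}\label{flag}
Let $r<m$ and $m\ge3$. Let $C\subset Z(m,r)$ be an irreducible subvariety and $\omega$ a generic point of $C$. Put $\lambda=\min\{s+b_s:\ b_s<s<m\}$. Then
\begin{equation}\label{half}
\lambda\le m,\qquad b_s\ge\min(s,\lambda-s)\quad(0\le s<m),
\end{equation}
and there is an isotropic subspace $N\subset A$ whose numbers $\nu_s$ satisfy
\begin{equation}\label{bound}
\dim C\le\sum_{0\le s<\lambda}(m-1-s)\,a_s+\sum_{\lambda\le s<m}(m-1-s)\,\nu_s .
\end{equation}
In particular,
\begin{equation}\label{crude}
\dim X(m,r)\le\tfrac12\,m\,r(r+3).
\end{equation}
\end{theorem}

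\begin{proof}[Proof of Theorem \ref{flag}]
By strict decrease, $a_s\le\max(r+1-s,0)$ for $s\ge1$. Hence $b_{m-1}\le1$, so $\lambda$ is defined and (\ref{half}) holds. The same inequality, with $\nu_s\le a_s$ and $a_0=r$, derives (\ref{crude}) from (\ref{bound}).

Write $\lambda=p+b$, where $b=b_p<p$. Below, $S$ denotes a subspace of dimension $p+1$ that is regular for $A$. The image of $\omega|_{\Lambda^2S}$ is $A_S^\perp$. Its dimension is $b_0+\dots+b_p<\binom{p+1}2$, so $\omega|_{\Lambda^2S}$ has a non-zero kernel. Let $L$ be the span of all $A_S$, and set $N=L\cap L^\perp$.

We claim that if $E\subset V$ is generic of dimension at least $p+1+b$, then the $A_S$ with $S\subset E$ already span $L$. Indeed, let $\beta$ lie in some $A_S$. It has rank at most $2b$ by Lemma \ref{rank}, so it vanishes on a $(p+1)$-dimensional subspace of every such $E$. The variety of pairs (subspace, $E$) is irreducible, and the subspace is regular on a non-empty open part of it. Hence $\beta$ vanishes on a regular subspace of a generic $E$. Apply this to finitely many $\beta$ spanning $L$.

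Now choose a generic basis $e_1,\dots,e_m$ of $V$, with dual basis $e^1,\dots,e^m$, and order the pairs $i<j$ lexicographically. Let $\omega'\in T_\omega C$ vanish on all pairs preceding $(i,j)$. Put
$$w=\omega'(e_i,e_j),\qquad s=i-1,\qquad U=\langle e_1,\dots,e_s\rangle,\qquad E=U+\langle e_i,e_j\rangle .$$
We will show that $w\in A_U$, and that $w\in N_U$ if $s\ge\lambda$. There are $m-1-s$ pairs for each $s$, so (\ref{bound}) follows by filtering $T_\omega C$.

On $E$ we have $\omega'=\theta\otimes w$, where $\theta=e^i\wedge e^j$. The linearised equation $\langle\omega\wedge\omega'\rangle=0$ gives $w\wedge\theta=0$ on $E$. This means that $w\in A_U$.

Let $s\ge\lambda$. If $b=0$, then $a_p=0$ and $w=0$. If $b\ge1$, then $U$ contains some $S$, so $w\in L$. It remains to prove that $w\perp L$.

Since $\omega$ is generic and $S$ is regular, the rank of the restriction to $\Lambda^2S$ is constant on $C$ near $\omega$. Differentiating along $C$, we get
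$$\omega'\big(\ker\omega|_{\Lambda^2S}\big)\subset\omega(\Lambda^2S)=A_S^\perp .$$
Thus $w\perp A_S$ whenever $S\subset E$ and $\theta$ does not vanish on $\ker\omega|_{\Lambda^2S}$. The latter condition on $S$ is open. It holds for $S=\langle e_1,\dots,e_{p-1},e_i,e_j\rangle$, because all coordinates of a non-zero bivector in a generic basis of $S$ are non-zero. By continuity, $w\perp A_S$ for every regular $S\subset E$. As $\dim E\ge\lambda+2$, these spaces span $L$.
\end{proof}

Given $Q\in X(n+1,n)$ and a linear form $l\ne0$, put
$$W=A\cap(l\wedge V^*),\qquad y=\dim(W\cap W^\perp),\qquad z=\dim W^\perp-y .$$
We call $(y,z)$ the \emph{type} of $(Q,l)$. Note that $2y+z\le n$.

\begin{theorem}\label{hyper}
The set of $Q\in X(n+1,n)$ that have type $(y,z)$ for some $l$ has dimension at most $F(y)+\dim X(n,z)$, where
$$F(y)=n(n+1)+n\binom y2-\binom{y+1}3 .$$
For $y=k$, the part of this set outside $\cF_n$ has dimension less than $d(n)=F(k)+3k\varepsilon$.
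\end{theorem}

\begin{proof}[Proof of Theorem \ref{hyper}]
A Witt decomposition of $A$ adapted to $W$ gives
\begin{equation}\label{witt}
Q=2\sum_{i=1}^y(l\wedge u^i)\cdot\beta_i+\sum_{a=1}^{n-2y-z}(l\wedge\eta_a)^2+\sum_{c=1}^z\gamma_c^2 .
\end{equation}
Here the $l\wedge u^i$ span $W\cap W^\perp$. They span $W$ together with the $l\wedge\eta_a$, and $W^\perp$ together with the $\gamma_c$.

Fix $l$ and a splitting $V^*=\C l\oplus H^*$, where $H=\ker l$. Take $u^i,\eta_a\in H^*$, and write $\beta_i=l\wedge v^i+\beta_i^0$ and $\gamma_c=l\wedge\zeta_c+\gamma_c^0$. The $\gamma_c^0$ are linearly independent by the definition of $W$. Equation (\ref{Q}) becomes
\begin{equation}\label{split}
\sum\gamma_c^0\wedge\gamma_c^0=0,\qquad \sum u^i\wedge\beta_i^0+\sum\zeta_c\wedge\gamma_c^0=0 .
\end{equation}

The line $\C l$ contributes $n$ parameters, and the $n$ linear forms $u^i,v^i,\eta_a,\zeta_c$ contribute $n^2$. The tuple $\gamma^0$ lies in $Z(n,z)$. Once these are chosen, the $\beta_i^0$ contribute at most $\sigma(y)$ parameters, by (\ref{sigma}).

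The stabiliser of $W$ in $O(A)$ acts freely on the presentations (\ref{witt}) of a given $Q$. It contains $GL(y)\times O(z)$ and the unipotent radical of the stabiliser of $W\cap W^\perp$, which has dimension $y(n-2y)+\binom y2$. So the dimension in question is at most
$$n+n^2+\dim Z(n,z)+\sigma(y)-y^2-\binom z2-y(n-2y)-\binom y2=F(y)+\dim X(n,z).$$

Let $y=k$. If $z=0$, then (\ref{witt}) is of the form (\ref{Fn}). Otherwise $n$ is odd and $z=1$. By (\ref{split}), $\gamma^0=\xi\wedge\xi'$ is decomposable, and $\zeta,\xi,\xi'$ are linearly dependent modulo the $u^i$.

If $\xi,\xi'$ are independent modulo the $u^i$, then $\gamma-\sum c_i\,l\wedge u^i$ is decomposable for suitable constants $c_i$. Absorbing the difference into the $\beta_i$, we find $Q\in\cF_n$. If they are dependent, then $\gamma^0$ is divisible by a combination of the $u^i$, and so it depends on only $(k-1)+(n-1)=3k-1$ parameters. The count above then gives at most $F(k)+3k-1<d(n)$.
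\end{proof}

\section{Classification results}\label{sec:class}

The two ranges of $n$ require different methods.
\begin{itemize}
\item For $n\le7$ we show that the quadratic equations (\ref{Q}) and all their linear combinations have large rank.
\item For $n\ge200$ we apply Theorem \ref{flag} if $A$ has no large isotropic star, and Theorem \ref{hyper} if it has one.
\end{itemize}

\subsection{5-, 6- and 7-component cases}

\begin{theorem}\label{small}
For $n\le7$ the variety $X_n$ is irreducible of dimension $d_0(n)$. For $n=5,6,7$ its generic point is $Q=2\sum_{i=1}^k\alpha_i\cdot\beta_i+\varepsilon\gamma^2$, where $\alpha_1,\dots,\alpha_k,\gamma$ are generic 2-forms and $(\beta_i)$ is a generic solution of the linear system
\begin{equation}\label{lin}
2\sum_{i=1}^k\alpha_i\wedge\beta_i=-\varepsilon\,\gamma\wedge\gamma .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{small}]
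Fix $V=\C o\oplus H$ and the dual splitting $V^*=\C l\oplus H^*$. Write $\omega^i=l\wedge u^i+\psi^i$. The metric is non-degenerate at $o$ if and only if the $u^i$ are a basis of $H^*$. The set of such solutions is isomorphic to $GL(n)\times Y$, where for a fixed basis $u^i$
$$M=\Big\{\psi\in(\Lambda^2H^*)^n:\sum u^i\wedge\psi^i=0\Big\},\qquad Y=\Big\{\psi\in M:\sum\psi^i\wedge\psi^i=0\Big\}.$$
As $o$ varies, these open sets cover the non-degenerate solutions. They are translates of each other under the connected group $GL(V)$. Since $\dim M=n\binom n2-\binom n3$, it suffices to show that $Y$ is irreducible of codimension $c=\binom n4$ in $M$. For $n\le3$ there is nothing to prove.

\smallskip
\noindent{\bf Step 1: ranks.} For $0\ne\Theta\in\Lambda^4H$, consider the quadratic form $\Phi_\Theta(\psi)=\sum\Theta(\psi^i\wedge\psi^i)$ on $M$. Let $\rho$ be the rank and $K$ the kernel of the quadratic form $\Theta(\beta\wedge\beta)$ on $\Lambda^2H^*$. Then $\Phi_\Theta$ is pulled back from a non-degenerate form on $(\Lambda^2H^*/K)^n$. The cokernel of the map from $M$ to this space is $\Lambda^3H^*/(H^*\wedge K)$.

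Consider the graph whose $\rho$ edges are the monomials that are not leading monomials of elements of $K$. The cokernel is spanned by the triangles of this graph. By the Kruskal--Katona theorem \cite{Kr,Ka}, a graph with $\rho=\binom a2+b$ edges, $0\le b<a$, has at most $\Delta(\rho)=\binom a3+\binom b2$ triangles. Hence
\begin{equation}\label{rk}
\rk\Phi_\Theta\ge n\rho-2\Delta(\rho).
\end{equation}

We check that this exceeds twice the dimension of the $GL(H)$-orbit of $\Theta$. For $n=4,5$ there is one non-zero orbit, with $\rho=6$. Its dimension is $1,5$ respectively, and (\ref{rk}) gives $16,22$. For $n=6$ there are three, of dimensions $9,14,15$. They have $\rho=6,10,15$, and (\ref{rk}) gives $28,40,50$.

For $n=7$, 4-vectors are dual to 3-forms, so there are nine non-zero orbits by Schouten's classification \cite[\S35]{Gur}. They are listed below, where $ijpq$ stands for $e_i\wedge e_j\wedge e_p\wedge e_q$. The value of $\rho$ is read off from the representative.
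\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\Theta$ & orbit dimension & $\rho$ & $7\rho-2\Delta(\rho)$\\
\hline
$4567$ & 13 & 6 & 34\\
$4567+2367$ & 20 & 10 & 50\\
$4567+2367+2345$ & 21 & 15 & 65\\
$3567+2467+1457$ & 25 & 12 & 62\\
$4567+1237$ & 26 & 12 & 62\\
$3467+2457+2356+1567$ & 28 & 15 & 65\\
$2567+1347+3456$ & 31 & 16 & 72\\
$3467+1257+2456+1356$ & 34 & 18 & 80\\
$4567+1237+2356+1346+1245$ & 35 & 21 & 77\\
\hline
\end{tabular}
\end{center}
Thus, for every $R$, the set of $\Theta\ne0$ with $\rk\Phi_\Theta=R$ has dimension less than $R/2$.

\smallskip
\noindent{\bf Step 2: irreducibility.} We use the standard count by Gauss sums. The variety $Y$ and the rank strata are defined over $\mathbb Q$. Their dimensions and numbers of geometric components are preserved by reduction modulo a large prime. Let $\mathbb F_q$ be any finite field of that characteristic, and $\chi$ a non-trivial additive character. Then
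$$|Y(\mathbb F_q)|=q^{-c}\sum_\Theta\sum_{\psi\in M(\mathbb F_q)}\chi(\Phi_\Theta(\psi))=q^{\dim M-c}\big(1+O(q^{-1/2})\big).$$
Indeed, the inner sum has modulus $q^{\dim M-R/2}$ when $\rk\Phi_\Theta=R$, so Step 1 bounds the contribution of $\Theta\ne0$. By the Lang--Weil estimate \cite{LW}, $Y$ has dimension $\dim M-c$, and exactly one component of that dimension. There are no smaller components, because $Y$ is defined by $c$ equations.

\smallskip
\noindent{\bf Step 3: the generic point.} Consider the solutions of (\ref{lin}) for which
\begin{equation}\label{gen}
\alpha_1\wedge\Lambda^2V^*+\dots+\alpha_k\wedge\Lambda^2V^*=\Lambda^4V^* .
\end{equation}
They form an open set, which is an affine bundle over an open set of tuples $(\alpha_i,\gamma)$. We only need one such solution with $\det g\not\equiv0$. Take $Q=\sum\pi_j^2$ with decomposable $\pi_1,\dots,\pi_n$, and let the $\alpha_i$ be fixed, mutually orthogonal, isotropic combinations of the $\pi_j$. By Example 1, generic $\pi_j$ give $\det g\not\equiv0$. So it suffices to verify (\ref{gen}) for one choice of the $\pi_j$.

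For $n=5$, an isotropic combination $\alpha_1$ of $\pi_1,\pi_2,\pi_3$ can be made symplectic. Then $\alpha_1\wedge\Lambda^2V^*=\Lambda^4V^*$.

For $n=7$, let $V^*=E_1\oplus\dots\oplus E_4$ with $E_j=\langle\xi_j,\eta_j\rangle$, and put $\pi_j=\xi_j\wedge\eta_j$ for $j\le4$. Take distinct numbers $t_j$, and let $c_j^2=\prod_{i\ne j}(t_j-t_i)^{-1}$. Then $\alpha_1=\sum c_j\pi_j$ and $\alpha_2=\sum c_jt_j\pi_j$ span an isotropic plane. They generate every monomial of degree 4 that is divisible by some $\pi_j$, so the quotient of $\Lambda^4V^*$ by their multiples is $E_1\otimes E_2\otimes E_3\otimes E_4$. Put
$$\alpha_3=\sum_{j=2}^4(\xi_1\wedge\eta_j-\eta_1\wedge\xi_j)+\xi_2\wedge\xi_3+\eta_2\wedge\eta_4+t\alpha_1,$$
with $t$ chosen so that $\rk\alpha_3\le6$. It is an isotropic combination of suitable $\pi_5,\pi_6,\pi_7$. Multiplication by $E_i\wedge E_j$ isolates each term of $\alpha_3$ in the quotient. The first three terms reduce the quotient to $S^4\langle\xi,\eta\rangle$. The next two give the multiples of $\xi^2$ and $\eta^2$, which span this space.

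For $n=6$, keep $\alpha_1,\alpha_2$ and divide $V^*$ by $\xi_1+\dots+\xi_4$. The quotient of $\Lambda^4$ is now spanned by $\eta_1\wedge\dots\wedge\eta_4$, and we take $\alpha_3=\eta_1\wedge\eta_2$.
\end{proof}

\subsection{The multi-component case}

\begin{theorem}\label{main}
For $n\ge200$, the complement of $\cF_n$ in $X(n+1,n)$ has dimension less than $d(n)$. Consequently, $\dim X_n=d(n)$, and the closure of $\cF_n\cap X_n$ is the only component of this dimension. Its generic member is projectively equivalent to a metric (\ref{nf}).
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{family}, only the first assertion needs proof. We have $k\ge100$. Put
$$h=k-\lfloor2k/7\rfloor\ge\tfrac57k,\qquad h'=k+3-h\ge\tfrac27k+2 .$$

\noindent{\bf Case 1: $A$ contains no isotropic star of dimension $h$.} Let $C\subset Z(n+1,n)$ be an irreducible variety of such tuples. We must show that $\dim C<d(n)+\binom n2$.

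The isotropic space $N$ of Theorem \ref{flag} has dimension at most $k$, and $h\ge(k+7)/2$. So Lemma \ref{star} gives
$$\nu_s\le\varphi(s):=\max(k+3-2s,\,h-s,\,0)=\max(h-s,0)+\max(h'-s,0).$$
Define
$$G(t)=\sum_{s=0}^t(n-s)(t-s)=n\binom{t+1}2-\binom{t+1}3 .$$
Then (\ref{bound}) implies
\begin{equation}\label{c1}
\dim C\le G(h)+G(h')+\sum_{s<\lambda}(n-s)\big(a_s-\varphi(s)\big).
\end{equation}

We first bound the partial sums $P_\mu=\sum_{s<\mu}(a_s-\varphi(s))$ for $1\le\mu\le\lambda$. By (\ref{half}),
$$\sum_{s<\mu}(n-a_s)=\sum_{s<\mu}(\mu-1-s)\,b_s\ge\sum_{s<\mu}(\mu-1-s)\min(s,\mu-s)=\Big\lfloor\frac{\mu^2}4\Big\rfloor\frac{\mu-2}2 .$$
Also $n-\varphi(s)\le k-2+2s$. Therefore
$$P_\mu\le\mu(k+\mu-3)-\frac{(\mu^2-1)(\mu-2)}8\le k\mu+\frac54\mu^2-\frac18\mu^3 .$$
Put $\mu=t\sqrt k$ and use $\sqrt k\ge10$. The function $t+t^2/8-t^3/8$ on $t\ge0$ has maximum $3/2$, attained at $t=2$. Hence $P_\mu\le\frac32k^{3/2}\le0.15k^2$.

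The weights $n-s$ in (\ref{c1}) are decreasing, and they are non-negative because $\lambda\le n+1$. By summation by parts, the last sum in (\ref{c1}) is at most $0.15\,nk^2$.

Next, since $n-(k+3)/2\ge0.74n$,
$$G(h)+G(h')=G(k+3)-hh'\Big(n-\frac{k+3}2\Big)\le G(k)+n(3k+6)-0.74\,nhh' .$$
On the other hand,
$$d(n)+\binom n2\ge G(k)+n(n+1-k)+\binom n2\ge G(k)+2kn .$$
Finally, $0.74\,hh'\ge0.74\cdot\frac57k\,(\frac27k+2)>0.151k^2+k$. Altogether,
$$\dim C-d(n)-\binom n2\le n\,(k+6+0.15k^2-0.74\,hh')<n\,(6-0.001k^2)<0 .$$

\noindent{\bf Case 2: $A$ contains an isotropic star of dimension $h$.} Let $l$ be its centre, and $(y,z)$ the type of $(Q,l)$. If $y=k$, the last assertion of Theorem \ref{hyper} applies. So let $y<k$.

An isotropic subspace of $W$ has dimension at most $y+(n-2y-z)/2$. Hence $z\le n-2h$. We also have $z\le n-2y$. Setting $\tau=\min(k-y,k-h)$, we obtain
$$1\le\tau\le 2k/7,\qquad z\le2\tau+1 .$$
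By (\ref{crude}), $\dim X(n,z)\le n(2\tau+1)(\tau+2)$. Since $F(j)-F(j-1)=(j-1)(n-j/2)$,
$$F(k)-F(y)\ge\sum_{j=k-\tau+1}^k(j-1)\cdot\frac{3n}4=\frac38\,n\tau(2k-\tau-1).$$
The right-hand side exceeds $n(2\tau+1)(\tau+2)$ precisely when
$$19\tau+43+16/\tau<6k .$$
The left-hand side of this inequality increases for $\tau\ge1$. At $\tau=2k/7$ the inequality reads $43+56/k<4k/7$, which holds for $k\ge100$.

By Theorem \ref{hyper}, each of the finitely many types with $y<k$ thus contributes a set of dimension less than $F(k)\le d(n)$.
\end{proof}

\subsection{Remarks on the intermediate cases}

\begin{theorem}\label{mid}
We have $\dim X_n>d_0(n)$ for all $n\ge9$, and $X_n$ is reducible for all $n\ge20$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mid}]
For $n\ge10$, Theorem \ref{family} gives $\dim X_n\ge d(n)\ge190$, whereas $d_0(n)\le176$.

Let $n=9$. For eight generic decomposable forms on $\C^9$, the map $\omega(e,\cdot)$ has rank at least 2 for every $e\ne0$. Indeed, $e$ lies in the kernels of at most four of the forms, and their planes in $(\C^9)^*$ meet pairwise in zero. This rank condition is open, so it holds on a subset of $X_8$ of dimension at least $d_0(8)=134$.

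Take a line $\C e\subset\C^{10}$, a tensor $Q_0$ from this subset on $\C^{10}/\C e$, and a generic decomposable form $\gamma$. Then $Q=Q_0+\gamma^2$ lies in $X_9$. It determines $\C e$, as the only line for which $\omega(e,\cdot)$ has rank 1. It then determines $\pm\gamma$, as the unit normal to the space of forms in $A$ annihilated by $e$. Hence $\dim X_9\ge9+134+17=160$, whereas $d_0(9)=159$.

Finally, take the tree in Example 1 to be a path. The cokernel of the linearisation of (\ref{Q}) has a basis formed by the $\binom{n-2}4$ monomials of degree 4 that contain no edge. So every component of $X_n$ through this point has dimension at most
$$d_0(n)+\binom{n-2}4=3n^2-6n+5 .$$
The difference between $d(n)$ and this number is $(5k^3-54k^2+85k-30)/6$ for even $n$, and $(5k^3-51k^2+52k)/6$ for odd $n$. Both are positive for $k\ge10$.
\end{proof}

\section{Concluding remarks}

For $n\le7$ and for $n\ge200$ we have found the number of parameters in an $n$-component homogeneous third-order Hamiltonian operator, and shown that a single irreducible family attains it. These results describe the generic member of that family; they do not list all projective orbits.

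\begin{itemize}
\item The dimension of $X_n$ for $8\le n\le199$ remains open, and so does irreducibility for $8\le n\le19$. The number 200 comes from the estimates and is not claimed to be optimal. Formula (\ref{d}) cannot hold for $n=9$, since $d(9)=146<160$.
\item For even $n$, the coefficients of (\ref{nf}) are of degree at most one in the coordinates, although a general Monge metric is quadratic. The members of $\cF_n$ may therefore be a convenient setting for constructing Hamiltonian conservation laws \cite{FPV3} and compatible first-order operators \cite{LOV} with many components.
\end{itemize}

\end{document}
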